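# Exact pump-probe response of the random Ising chain: relaxation cascades and a signal that grows with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the pump-probe response of the random transverse-field Ising chain coupled to zero-temperature phonons. The solution covers every delay, any pump spectrum, and both sides of the infinite-randomness critical point. Existing theory treats the chain as independently decaying two-level systems. We show that each of these instead registers the Ising parity of a region that widens as excitations cascade down in energy, and we sum the cascade exactly. In the paramagnetic Griffiths phase the weak-pump signal grows before it decays, by a factor that diverges at low frequency. At criticality there are cross peaks even without relaxation, and the late-time decay exponent is twice the value previously predicted. A pump of finite area measures the lifetime distribution directly. All results follow from the microscopic golden-rule rates in the limit of strong disorder.

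---

Multi-pulse experiments can tell whether a broad absorption band comes from short-lived excitations or from many sharp ones. This makes two-dimensional coherent spectroscopy, and its pump-probe channel in particular, a natural tool for quantum magnets [1,2]. Recent theory covers spinon self-energies [3], gapped chains at late times [4], and disordered bosonic modes [5]. For magnets near an infinite-randomness fixed point, the most complete theory we know of is that of Parameswaran and Gopalakrishnan (PG) [6]. They describe the random transverse-field Ising chain as a set of two-level systems (TLSs), each relaxing by a phonon-assisted flip-flop across a residual bond. Adding the separate signals gives a response that decreases monotonically with the delay $\tau$. Its tail is $\tau^{-u/2}$, where $u$ is the exponent of the bond distribution at the probe frequency.

A flip-flop, however, moves an excitation without removing it. Here, we follow the excitation through all its later hops and perform the disorder average exactly. We use the real-space renormalization group (RSRG) [7,8], which also gives the linear response [9]. Its extension to excited states, where an excitation changes the signs of weaker couplings, is known [10–12]. Cascades through localized states are familiar from band tails [13] and have been organized numerically into drainage basins [14]. Our hopping rule resembles that of the Sinai walker [15] and, deep in the Griffiths phase, that of the on-line nearest-neighbor graph [16]. What is new is the reduction of the spin response to such a cascade, and its solution.

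Our main result is Eq. (8), with the cascade term given by Eqs. (13) and (B1). The PG formula corresponds to the first of its three terms, with half the correct decay exponent. At criticality the other two terms are of the same order as the first. In the paramagnetic Griffiths phase the cascade term dominates, and the signal at frequency $\omega$ rises by a factor $\omega^{-2\delta}/\ln^2\omega$, where $\delta$ is the distance from criticality.

*Random Ising chain.*—We consider

$$H=-\sum_{i=1}^{N}h_i\sigma^z_i-\sum_{i=1}^{N-1}J_i\sigma^x_i\sigma^x_{i+1}. \tag{1}$$

As in Ref. [6], each $J_i$ is modulated by its own zero-temperature bath with spectral density $\propto\omega^s$, $s>1$, treated by the golden rule. In suitable units, the rate from an eigenstate $\alpha$ to a lower one $\alpha'$ is $\sum_iJ_i^2|\langle\alpha'|\sigma_i^x\sigma_{i+1}^x|\alpha\rangle|^2(E_\alpha-E_{\alpha'})^s$. The chain starts in its ground state $|0\rangle$, and both pulses couple to $M=\sum_i\sigma_i^x$. The pump-probe channel is the change in absorption carried by eigenstate populations.

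To specify the disorder, let

$$u(\Gamma)=\frac{2\delta}{e^{2\delta\Gamma}-1},\qquad v(\Gamma)=\frac{2\delta}{1-e^{-2\delta\Gamma}}, \tag{2}$$

so that $u'=v'=-uv$. We take $J_i=e^{-K(1+\zeta_i)}$ and $h_i=e^{-K(1+\beta_i)}$, with $\zeta_i,\beta_i$ independent exponential variables of rates $u(1),v(1)$. These are power-law distributions whose logarithmic width is set by $K$. We write

$$\omega=e^{-K\Gamma},\qquad \tau=e^{KL}.$$

Let $A\,d\Gamma$ be the mean spectral weight of $M$ per site, counting absorption minus stimulated emission, so that $\chi''(\omega)\propto A/\omega$. The signal $R(\Gamma,L)$ is defined by $A=A_0-2R$, where $A_0$ is the equilibrium value.

We take $K\to\infty$ and then $N\to\infty$. In this limit our results are exact, with $R$ converging as a measure in $\Gamma$. At fixed disorder, the RSRG generates broad distributions near criticality, so the same formulas are expected to hold at small $\omega$ and $|\delta|$ [8]. We share this standard step with Ref. [6] and do not prove it. When restating results in terms of $\omega$ and $\tau$, we set $K=1$.

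In Majorana variables $H=i\sum_jt_j\eta_j\eta_{j+1}$, with *links* that alternate between fields $t_{2i-1}=h_i$ and bonds $t_{2i}=J_i$. The RSRG pairs the two ends of the strongest link $t_2$, and replaces it and its neighbors $t_1,t_3$ by one link $t_1t_3/t_2$. At scale $\Gamma$, write the surviving bonds and fields as $e^{-K(\Gamma+\zeta)}$ and $e^{-K(\Gamma+\beta)}$.

We use the following parts of Fisher's solution [8]. Distinct links, including their internal histories, are independent. The excesses $\zeta,\beta$ are exponential with rates $u(\Gamma),v(\Gamma)$. There are $n=uv/[u(1)v(1)]$ fields per site, and they are decimated at rate $nv$.

Let $Q(\zeta)$ be the conditional mean of a quantity attached to a bond, and $Q_{\rm new}$ its mean just after two bonds merge. With $P=ue^{-u\zeta}$, the flow is

$$(\partial_\Gamma-\partial_\zeta)(PQ)=(u-v)PQ+v\int_0^\zeta P(\zeta_1)P(\zeta-\zeta_1)\,Q_{\rm new}\,d\zeta_1 .$$

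Using the case $Q=1$ to remove the derivatives of $P$ gives

$$(\partial_\Gamma-\partial_\zeta)Q=uv\int_0^\zeta\left[Q_{\rm new}(\zeta_1,\zeta-\zeta_1)-Q(\zeta)\right]d\zeta_1 . \tag{3}$$

The same equation holds for fields.

*Nested TLSs.*—Each decimation creates a pair $C=(a,b)$ at a scale $\Gamma_C$. Any two pairs are disjoint or nested. As $K\to\infty$ the pairs become the fermionic eigenmodes, with energies of order $e^{-K\Gamma_C}$ and occupations $(1\pm i\eta_a\eta_b)/2$ (Appendix A). The innermost pair straddling a bare field $h_i$ always comes from a field decimation. These pairs are the TLSs, or *clusters*. The moment $\mu_C$ counts the spins whose innermost pair is $C$.

Since $\sigma_i^x\propto\eta_1\cdots\eta_{2i-1}$, it toggles the occupation of every pair that straddles $h_i$. These are the cluster $C$ containing $i$ and all pairs enclosing $C$. We call this set the *tower* of $C$.

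For two spins of one cluster, $\sigma_i^x\sigma_{i'}^x$ toggles nothing. It equals $+1$ in $|0\rangle$ because ferromagnetic correlations are nonnegative, and it commutes with every $\sigma^x$. On the states $\prod_CX_C|0\rangle$ we therefore have $M=\sum_C\mu_CX_C$, where $X_C$ is any $\sigma_i^x$ in $C$.

Different sets of flipped clusters give different eigenstates. A kick $e^{i\theta M/2}$ thus flips clusters independently, with probabilities $\sin^2(\theta\mu_C/2)$. A weak pump with bounded, continuous power spectrum $f(\Gamma)$ flips $C$ with probability, or *weight*,

$$w_C=f(\Gamma_C)\,\mu_C^2 .$$

The probe transition $X_C$ has strength $\mu_C^2$. Its energy is dominated by the mode $C$, so it is an emission exactly when that mode is occupied. This happens when *an odd number of flipped clusters lie on or inside $C$*. Hence $A_0=nv\,\overline{\mu^2}$, where a bar averages over links decimated at $\Gamma$. The signal $R$ is the same average with the occupation probability inserted.

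*Relaxation cascade.*—The bath couples to fermion bilinears. Every transition therefore empties one mode and toggles a lower one, by a hop or by pair annihilation. Let $\zeta_1,\zeta_2$ be the excesses of the two links adjacent to $C$ when it is decimated. Appendix A shows that $C$ decays at a rate of order $e^{-K\Lambda_C}$, with

$$\Lambda_C=(s+2)\Gamma_C+2\min(\zeta_1,\zeta_2). \tag{4}$$

With probability tending to one, the toggled mode is the one containing the far end of the stronger link.

For a cluster at scale $\Gamma$, it follows that

$$\Pr(\Lambda_C>L)=e^{-2u\Delta_+},\qquad \Delta=\tfrac12\left[L-(s+2)\Gamma\right], \tag{5}$$

where $\Delta_+=\max(\Delta,0)$. The tail is $(\omega^{s+2}\tau)^{-u}$. PG find the exponent $u/2$ because they average over a single residual bond, whereas a long life requires both bonds to be weak.

Lifetimes are ordered by nesting. Decimating $C$ creates a link with exponent $\Gamma_C+\zeta_1+\zeta_2$, and later mergers only increase the exponent of the link containing $C$. If that link has excess $\zeta$ at a later scale $\Gamma$, then $\Gamma_C+\zeta_1+\zeta_2\le\Gamma+\zeta$, and so

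$$\Lambda_C<(s+2)\Gamma+\zeta . \tag{6}$$

Setting $\zeta=0$ shows that a pair outlives everything it encloses.

Each jump lowers the energy, so at fixed $N$ the number of jumps is bounded. The probability of any subdominant jump therefore vanishes as $K\to\infty$, and $K^{-1}$ times the logarithm of each waiting time converges to the corresponding $\Lambda$. To find the state at time $L$, we pass each fermion along dominant channels until it reaches a mode with $\Lambda>L$, and count occupations modulo two. This map is linear modulo two, so it suffices to follow one tower.

If $\Lambda_C>L$, Eq. (6) freezes the whole tower of $C=(a,b)$. Otherwise, suppose the stronger bond joins $b$ to the surviving site $b^+$. Among pairs formed at or after $\Gamma_C$, the tower consists of those straddling a cut between $a$ and $b$. Emptying $C$ and toggling the pair of $b^+$ moves this cut past $b$ and $b^+$, onto the next field. The result is again a tower, which proves the following rule:

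> A flip on $C$ stays there if $\Lambda_C>L$. Otherwise it moves to the cluster that eventually contains the more strongly coupled neighbor of $C$, where the rule applies again.

A flip can thus leave the interior of a field only for that field's own cluster. It can leave the interior of a bond only through one of the two adjacent fields.

At scales up to $\Gamma$, a bare link with exponent above $\max(\Gamma,L)$ is neither decimated nor crossed. Such links have finite density, so the limit $N\to\infty$ exists and is given by the infinite-chain flow.

*Pump-probe response.*—For a weak pump the weights simply add. Let $V$ be the total weight of the clusters inside a field, and $W$ that inside a bond. At a given $L$, split $W=\ell+r+Y$ into the weight that has exited to the left, has exited to the right, or remains trapped.

A bond decimation gives $\mu=\mu_1+\mu_2$ and $V=V_1+V_2+W$. Decimating a field between bonds 1 and 2 gives, with $m_C=w_C+V$,

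$$\begin{aligned}W&=W_1+W_2+m_C,\\ Y&=Y_1+Y_2+(r_1+m_C+\ell_2)\,\mathbf 1[\zeta_1,\zeta_2>\Delta].\end{aligned} \tag{7}$$

Here we used Eq. (6): if $C$ decays, nothing remains inside it. The last term is the weight on or inside $C$, which is its occupation probability. Since the three links are independent,

$$\boxed{R(\Gamma,L)=nv\,e^{-2u\Delta_+}\left[f\,\overline{\mu^4}+\overline{\mu^2V}+\overline{\mu^2}\,G(\Gamma,L)\right],} \tag{8}$$

where $G$ is the mean of $\ell+r$ over bonds with $\zeta>\Delta_+$. The three terms describe direct excitation, inversion by an enclosed flip, and feeding from outside. We now compute each.

The first two follow from a generating function of the kind used in Ref. [8]. Equation (3) is solved by $\mathbb E[e^{-k\mu-k'V}|\beta]=e^{g+g'\beta}$, provided

$$g''=uv\left(e^{g}\,\overline{e^{-k'W}}-1\right),\qquad g(1)=-k,\quad g'(1)=0. \tag{9}$$

Likewise $\mathbb E[W|\zeta]=\overline W+\zeta\overline W'$. Let $\kappa_{ij}$ be the joint cumulants of $(\mu,V)$ at $\beta=0$, and let $m=f\overline{\mu^2}+\overline V$. Then

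$$\kappa_{ij}''=uv\,\overline{\mu^i(V+W)^j},\qquad \overline W''=uv\,(\overline W+m), \tag{10}$$

with $W$ independent of $(\mu,V)$. All initial values and slopes vanish except $\kappa_{10}(1)=1$. These equations close order by order.

The feeding term is less direct, because $\ell$ and $r$ depend on which neighbor won at every earlier decimation. Their sum, however, is fixed by $Y$, and $Y$ obeys a closed equation. Take $\Delta\ge0$ and define $y(k)=n\langle Ye^{-k\zeta}\rangle$, averaged over surviving bonds.

By Eq. (6), $Y=0$ when $\zeta<2\Delta$, so bond decimations remove no trapped weight. The drift of $\zeta$ contributes $ky$ to $\partial_\Gamma y$, and the loss of bonds to mergers contributes $-2vy$. New bonds appear at rate $nv$ and carry the $Y$ of Eq. (7). Substituting $\ell+r=W-Y$, we obtain

$$\partial_\Gamma y=\left(k-2v+\frac{2uv}{u+k}-v\Pi\right)y+nv\,\Pi^2\left[m+\overline W+\left(\Delta+\frac1{u+k}\right)\overline W'\right], \tag{11}$$

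where $\Pi=ue^{-(u+k)\Delta}/(u+k)$ and $y=0$ at $\Gamma=1$.

Now set $k=0$ and $x=u\Delta$. The definition of $G$ and Eq. (11) give

$$G=\overline W+(\Delta+1/u)\overline W'-e^{x}y(0)/n,\qquad \partial_\Gamma y(0)=nv\,e^{-2x}(m+G). \tag{12}$$

Differentiate the first relation at fixed $L$, using Eq. (10), $n'=-(u+v)n$ and $x'=-vx-u(1+s/2)$. The result is $\partial_\Gamma G=-\mathsf aG+\mathsf b$, with $G=0$ at $\Gamma=1$. Hence

$$G(\Gamma,L)=\int_1^\Gamma d\Gamma_1\,\mathsf b(\Gamma_1)\exp\left[-\int_{\Gamma_1}^\Gamma\mathsf a(\Gamma_2)\,d\Gamma_2\right], \tag{13}$$

$$\begin{aligned}\mathsf a&=v(x-1+e^{-x})+\tfrac12su,\\ \mathsf b&=v(1+x-e^{-x})\,m+vx\,(2\overline W+\Delta\overline W')+\tfrac12su\,(\overline W+\Delta\overline W').\end{aligned} \tag{14}$$

Appendix B gives $G$ for $\Delta<0$, completing the solution for all $\delta$, $f$ and $L$. In that range $R$ is nondecreasing in $L$, since $\ell$ and $r$ can only grow.

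*Growth in the Griffiths phase.*—The right-hand sides of Eq. (10) are polynomials in the cumulants with positive coefficients, and $uv=\delta^2/\sinh^2(\delta\Gamma)\le\Gamma^{-2}$. All cumulants are therefore polynomially bounded. For $\delta>0$ their second derivatives are then integrable, so they and $\overline W$ grow linearly in $\Gamma$.

Differentiation and Eq. (10) show that

$$n\left(\overline W+\overline W'/u+\overline V+\overline V'/v\right)=\int_1^\Gamma nvf\,\overline{\mu^2}\,d\Gamma_1 .$$

Thus $n\overline W'/u$ tends to $\mathcal N$, the number of flips pumped per site.

Let $\Gamma\to\infty$ at fixed $x>0$. Then $L$ is exponentially large, and $\Delta(\Gamma_1)\simeq L/2$ throughout Eq. (13). Change variables to $t=u(\Gamma_1)L/2$, so that $dt/t=-v\,d\Gamma_1$. Only the term $vx\Delta\overline W'$ of $\mathsf b$ contributes at order $L$, and the term $su/2$ drops out of $\mathsf a$. The exponential factor is $O(e^{-t/2})$, which justifies taking the limit under the integral. With $\operatorname{Ein}(x)=\int_0^x(1-e^{-t})\,dt/t$, we find

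$$\begin{aligned}R&\simeq2\delta\,\mathcal N\,\overline{\mu^2}\,\mathcal F(x),\\ \mathcal F(x)&=x\,e^{-x-\operatorname{Ein}(x)}\int_x^\infty e^{-t+\operatorname{Ein}(t)}\,dt .\end{aligned} \tag{15}$$

The function $\mathcal F$ depends on neither the pump spectrum nor the bath exponent. It rises linearly at small $x$ and falls as $xe^{-2x}$ at large $x$. The signal therefore grows as $\ln\tau$ and turns over only at $\ln\tau\sim\omega^{-2\delta}$.

For a flat pump, the initial signal is of order $e^{-2\delta\Gamma}\Gamma^4$, while Eq. (15) is of order $\Gamma^2$. Their ratio is the enhancement $\omega^{-2\delta}/\ln^2\omega$ quoted above. The range $x\sim1$ is also where the PG signal decays, so that decay is a vanishing fraction of the full response.

Equation (15) passes a sum-rule check. Since $\partial_x[xe^{-\operatorname{Ein}(x)}]=e^{-x-\operatorname{Ein}(x)}$, exchanging the integrals gives

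$$\int_0^\infty\mathcal F(x)\,\frac{dx}{x}=\int_0^\infty te^{-t}\,dt=1 .$$

Thus $\int d\Gamma\,R/\overline{\mu^2}=\mathcal N$ for the scaling form, which accounts for every pumped flip, as parity conservation requires.

*Critical point.*—At $\delta=0$ we have $u=v=1/\Gamma$ and $\overline\mu\propto\Gamma^\phi$, with $\phi=(1+\sqrt5)/2$ [8]. For a flat pump, Eq. (10) gives $\kappa_{ij}\propto\Gamma^{(i+2j)\phi}$ at large $\Gamma$. In particular,

$$\frac{\overline V}{f\overline{\mu^2}}\to c_V=\frac{5-2\sqrt5}{20},\qquad \frac{\overline W}{f\overline{\mu^2}}\to c_W=\frac{10-3\sqrt5}{20}.$$

Set $D_j=j\phi(j\phi-1)-1$ and $\Sigma=\overline V+\overline W$. In units where $\overline\mu=1$, the other amplitudes are

$$\kappa_{20}=\frac1{D_2},\quad \kappa_{30}=\frac{1+3\kappa_{20}}{D_3},\quad \kappa_{40}=\frac{1+6\kappa_{20}+3\kappa_{20}^2+4\kappa_{30}}{D_4},$$

$$\kappa_{11}=\frac{\Sigma}{D_3},\qquad \kappa_{21}=\frac{2\kappa_{11}+\overline{\mu^2}\,\Sigma}{D_4}.$$

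For $x\ge0$, Eq. (8) becomes

$$R\simeq f\,nv\left(\overline{\mu^2}\right)^2e^{-2x}\left[\mathcal A+\mathcal G(x)\right]. \tag{16}$$

The prefactor scales as $\Gamma^{4\phi-3}$, and $\mathcal A=(\overline{\mu^4}+\overline{\mu^2V}/f)/(\overline{\mu^2})^2\approx1.87$. By Eqs. (13) and (14), $\mathcal G$ is the polynomially bounded solution of

$$\begin{aligned}\left(x+1+\tfrac s2\right)\frac{d\mathcal G}{dx}={}&\left(x+e^{-x}+\sqrt5+\tfrac s2\right)\mathcal G-(1+c_V)(1+x-e^{-x})\\&-c_W\left[2x(1+\phi x)+s\left(\tfrac12+\phi x\right)\right].\end{aligned} \tag{17}$$

At large $x$, $\mathcal G\simeq2\phi c_Wx$. The critical tail is therefore $\tau^{-1/\Gamma}\ln\tau$, in place of the $\tau^{-1/(2\Gamma)}$ of Ref. [6].

Because Eq. (8) is linear in $f$, it also gives the full two-frequency spectrum. For a narrow pump band, with $f\overline{\mu^2}$ concentrated at $\Gamma_1$ with integral $w_1$, Eq. (10) yields

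$$\overline V=\frac{w_1}{6\Gamma_1}\frac{(\varrho-1)^3}{\varrho},\qquad \overline W=\overline V+\frac{w_1}{\Gamma_1}(\varrho-1),\qquad \varrho=\frac{\Gamma}{\Gamma_1}>1 .$$

The cumulants are nonnegative, so $\overline{\mu^2V}\ge\overline{\mu^2}\;\overline V>0$. Cross peaks thus extend to all lower frequency scales before any phonon has been emitted. Independent TLSs would give none.

*Strong pumps.*—The cascade rule holds to all orders in the pump. After a kick of area $\theta$, a cluster with $\Lambda_C<L$ is unoccupied. One with $\Lambda_C>L$ is occupied with probability $\frac12[1-\prod_{C'}\cos(\theta\mu_{C'})]$. The product runs over clusters whose flips end on or inside $C$, and so includes all those that $C$ encloses.

To bound it, redefine the weights as $-\ln\cos^2(\theta\mu_{C'})$. The product is then at most $e^{-V/2}$ in magnitude, and $V$ is independent of the adjacent bonds. For $\theta\notin\pi\mathbb Z$, single-spin clusters have positive weight, so $\overline{e^{-W}}<1$ for $\Gamma>1$.

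Equation (9) with $k=0$, $k'=1$ then makes $g$ strictly concave with zero initial slope, so $g$ decreases at least linearly at large $\Gamma$. By Cauchy–Schwarz, $\overline{\mu^2e^{-V/2}}\le(\overline{\mu^4}\,e^{g})^{1/2}$, which is exponentially small. For some $c(\theta,\delta)>0$, and uniformly in $L$,

$$\frac{A_0-A}{A_0}=e^{-2u\Delta_+}\left[1+O(e^{-c\Gamma})\right]. \tag{18}$$

Any such kick bleaches the low-frequency absorption completely, and the recovery traces out the lifetime distribution (5). The limits of weak pump and low frequency do not commute.

*Discussion: scope and tests.*—The two pump regimes measure different quantities. Recovery from saturation gives the lifetimes, and hence the bond exponent $u$. The weak-pump signal shows where the excitations have gone. In the paramagnetic Griffiths phase it comes almost entirely from TLSs fed by the cascade. The most direct test is to pump well above the probe band: independent TLSs then give no signal, while Eq. (8) gives one that builds up with delay.

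Our derivation is restricted to the nearest-neighbor chain, zero temperature and golden-rule relaxation. The origin of the growth is more general, since a symmetric bath cannot remove a single flip from an Ising paramagnet in any dimension. We therefore expect similar growth in higher-dimensional Griffiths phases, although we have not derived it there.

*Appendix A: Decay rates.*—Fix $N$ and the exponents of the couplings, which almost surely have no ties. The symbols $O$, $o$ and $\asymp$ refer to $K\to\infty$. Mode energies are $2E$, where $E>0$ is an eigenvalue of

$$E\psi_j=t_{j-1}\psi_{j-1}+t_j\psi_{j+1}.$$

The vector $(-1)^j\psi_j$ has eigenvalue $-E$. Let the unit vector $\psi$ describe the decaying mode. Let $\chi$ describe a lower mode, with eigenvalue $E'$ taken positive for annihilation and negative for a hop. The emitted energy is $2(E+E')$. Expanding $it_j\eta_j\eta_{j+1}$ in modes gives, up to a phase, the amplitude

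$$2t_j(\psi_{j+1}\chi_j-\psi_j\chi_{j+1})=2(E-E')\sum_{i\le j}\psi_i\chi_i . \tag{A1}$$

The equality follows by telescoping the two eigenvalue equations.

Consider $C=(a,b)$ and put $\lambda=e^{-K\Gamma_C}$. For $|E|\le2\lambda$, we eliminate the earlier pairs exactly, in RSRG order. Suppose the current equations have nearest-neighbor form, with left-hand sides $Z_jE\psi_j$ and $Z_j=1+o(1)$. Let the next pair $(c,d)$ lie between $p$ and $q$, with consecutive links $t_1,t_2,t_3$. Then

$$\psi_c=-\frac{t_2t_3\psi_q+Z_dEt_1\psi_p}{t_2^2-Z_cZ_dE^2}, \tag{A2}$$

and symmetrically for $\psi_d$. Substitution preserves the form of the equations. It changes $Z_p,Z_q$ by $o(1)$ and creates the link $t_{pq}=-[1+o(1)]t_1t_3/t_2$. At a chain end we use a fictitious site with zero amplitude and zero link, so that $\zeta=\infty$.

Just before $C$ is decimated, the equations divided by $\lambda$ converge uniformly to those of one isolated link and uncoupled sites. By Hurwitz's theorem, one eigenvalue is $\lambda[1+o(1)]$, one is its negative, and the rest in $|E|\le2\lambda$ are $o(\lambda)$. Eliminated amplitudes are $o(1)$ by Eq. (A2), so $|\psi_a|,|\psi_b|\to1/\sqrt2$. This identifies pairs with modes.

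To control the eliminated sites in Eq. (A1), define for adjacent survivors

$$B_{pq}=|\psi_p\chi_p|+|\psi_q\chi_q|+\frac{|t_{pq}|}{\lambda}\left(|\psi_p\chi_q|+|\psi_q\chi_p|\right).$$

Put $\rho_{1,3}=|t_{1,3}/t_2|$ and $\rho_0=\lambda/|t_2|$. All three are $o(1)$, and $|t_{pq}|/\lambda\asymp\rho_1\rho_3/\rho_0$. Equation (A2) gives

$$\psi_c=O(\rho_3|\psi_q|+\rho_0\rho_1|\psi_p|),\qquad \psi_d=O(\rho_1|\psi_p|+\rho_0\rho_3|\psi_q|),$$

and the same bounds hold for $\chi$. Multiplying out shows that $\psi_c\chi_c$ and $\psi_d\chi_d$ are $o(B_{pq})$, and that $B_{pc},B_{cd},B_{dq}$ are $O(B_{pq})$. By induction, $\psi_i\chi_i=o(B_{pq})$ for every eliminated site between $p$ and $q$.

By reflection, we may assume that the stronger link adjacent to $C$ is the right one, of size $t_R$, ending at $b^+$. Let $\epsilon=t_R/\lambda$. All surviving links other than $(a,b)$ are $o(\lambda)$. Solving the reduced equations on either side of $C$ therefore gives $\psi_{b^+}=O(\epsilon)$, and $\psi=o(\epsilon)$ on every survivor other than $a,b,b^+$. Applying Eq. (A2) to $\chi$ and the pair $(a,b)$ gives

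$$|\chi_a|=\epsilon|\chi_{b^+}|+o(\epsilon),\qquad \chi_b=o(\epsilon).$$

Every $B_{pq}$ at this stage is thus $O(\epsilon)$. All terms $\psi_i\chi_i$ in Eq. (A1) are $o(\epsilon)$, except possibly those at $a$ and $b^+$.

If the lower mode does not contain $b^+$, then $\chi_{b^+}=o(1)$ and every amplitude is $o(t_R)$. If it does, every amplitude is $O(t_R)$, and those with $a\le j<b^+$ are $\asymp t_R$. This range includes an even $j$, that is, a bond coupled to the bath. The dominant rate is therefore $\asymp t_R^2\lambda^s$, both for hopping and for annihilation. This proves Eq. (4).

*Appendix B: Short delays.*—No cluster formed beyond $\Gamma_*=L/(s+2)$ has decayed. If $\Gamma_*\le1$, then $G=0$. Otherwise, every merger beyond $\Gamma_*$ has $\ell=\ell_1$ and $r=r_2$. For $Q=\mathbb E[\ell+r|\zeta]$, Eq. (3) reads

$$(\partial_\Gamma-\partial_\zeta)Q=uv\left[\int_0^\zeta Q\,d\zeta_1-\zeta Q\right].$$

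Differentiating in $\zeta$ shows that $ve^{-u\zeta}\partial_\zeta Q$ depends only on $\Gamma+\zeta$. Also $\partial_\Gamma Q=\partial_\zeta Q$ at $\zeta=0$, and $G=Q(0)+\int_0^\infty e^{-u\zeta}\partial_\zeta Q\,d\zeta$. Combining these, for $\Gamma\ge\Gamma_*$,

$$G(\Gamma,L)=\overline W(\Gamma_*)+\int_0^\infty d\zeta\,\frac{v(\Gamma_*)\,e^{-u(\Gamma_*)\zeta}}{v(\min\{\Gamma_*+\zeta,\Gamma\})}\,\partial_\zeta Q(\zeta,\Gamma_*). \tag{B1}$$

The initial data at $\Gamma_*$ are $Q=\overline W+\zeta\overline W'-e^{u\zeta}\tilde y(\zeta)/(nu)$. Here $\tilde y$ is the inverse Laplace transform of $y(k)$, which the linear first-order equation (11) gives by quadrature.

---

[1] S. Mukamel, *Principles of Nonlinear Optical Spectroscopy* (Oxford University Press, 1995).

[2] Y. Wan and N. P. Armitage, Phys. Rev. Lett. **122**, 257401 (2019).

[3] O. Hart and R. Nandkishore, arXiv:2208.12817.

[4] M. Fava *et al.*, arXiv:2411.06167.

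[5] A. Gómez Salvador *et al.*, arXiv:2501.16856.

[6] S. A. Parameswaran and S. Gopalakrishnan, Phys. Rev. Lett. **125**, 237601 (2020); arXiv:2007.04323.

[7] S.-k. Ma, C. Dasgupta, and C.-k. Hu, Phys. Rev. Lett. **43**, 1434 (1979).

[8] D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[9] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **63**, 134424 (2001).

[10] D. Pekker, G. Refael, E. Altman, E. Demler, and V. Oganesyan, Phys. Rev. X **4**, 011052 (2014).

[11] C. Monthus, arXiv:1712.02092.

[12] Y. J. Zhao, S. J. Garratt, and J. E. Moore, arXiv:2502.09612.

[13] D. Monroe, Phys. Rev. Lett. **54**, 146 (1985).

[14] K. A. Velizhanin, A. Piryatinski, and V. Y. Chernyak, arXiv:1303.7172.

[15] P. Le Doussal, C. Monthus, and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

[16] M. D. Penrose and A. R. Wade, arXiv:math/0603561.
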